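# MAIN GAP FOR $\aleph_\epsilon$-SATURATED ELEMENTARY SUBMODELS OF A HOMOGENEOUS STRUCTURE

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove the main gap for the $\aleph_\epsilon$-saturated elementary submodels of an arbitrary homogeneous structure. The dividing line and the bound on the number of models are those which Hyttinen and Shelah found for the smaller class of locally saturated models. We also lower their bound on the depth, and show how much local saturation their dividing line needs.

---

We fix a homogeneous $L$-structure $\mathbf M$ and follow the conventions of [HS1]. Thus, for convenience, $|\mathbf M|$ is strongly inaccessible. Sets and models are subsets and elementary submodels of $\mathbf M$ of smaller power, and $a,b,\dots$ are finite sequences. $S(A)$ is the set of types over $A$ realized in $\mathbf M$. For stable $\mathbf M$, $\lambda(\mathbf M)$ is the first stability cardinal and $\lambda_r(\mathbf M)$ is the least regular cardinal $\ge\lambda(\mathbf M)$. We write $AB$ for $A\cup B$, and $a\equiv_Ab$ for $t(a,A)=t(b,A)$.

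**0.1 Definition.**

(i) $\equiv^L_A$ is the finest $Aut(A)$-invariant equivalence relation, on sequences of a given length, with fewer than $|\mathbf M|$ classes. It is called $E^m_{min,A}$ in [HS1]. Its equivalence classes are the *classes over $A$*, and $Saut(A)$ is the group of those $f\in Aut(A)$ which preserve all of them.

(ii) $\mathcal A$ is *$\epsilon$-saturated* if it meets every class over every finite subset of $\mathcal A$. Such models are also called $\aleph_\epsilon$-saturated, or strongly $F^{\mathbf M}_\omega$-saturated.

(iii) $\mathcal A$ is *$F^{\mathbf M}_\kappa$-saturated* if it realizes $S(A)$ whenever $A\subseteq\mathcal A$ and $|A|<\kappa$. It is *locally* $F^{\mathbf M}_\kappa$-saturated if each finite subset lies in an $F^{\mathbf M}_\kappa$-saturated submodel. For $\kappa=\lambda(\mathbf M)$, these properties are called $s$-saturated and $e$-saturated.

(iv) $\mathbf M$ is *classifiable* if it is superstable, does not have $\lambda(\mathbf M)$-dop and is shallow. The last two notions, and depth, are recalled in Section 4.

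**0.2 Theorem.**

*(i) Suppose $\mathbf M$ is classifiable and has depth $\gamma$. Then $\gamma<|S(\emptyset)|^+$, and up to isomorphism there are at most $\beth_\gamma(|\alpha|+\lambda(\mathbf M))$ $\epsilon$-saturated models of power $\aleph_\alpha$.*

*(ii) If $\mathbf M$ is not classifiable, then there are $2^\xi$ non-isomorphic $\epsilon$-saturated models in every large enough power $\xi$.*

For first-order theories this dichotomy is due to Shelah [Sh2]. Hyttinen and Shelah [HS2] proved (i) for $e$-saturated models, with $\gamma<(|S(\emptyset)|^\omega)^+$, and (ii) for large regular $\xi$. Every $e$-saturated model is $\epsilon$-saturated. In the superstable case it is even $s$-saturated ([HS2] Lemma 0.2), so their structure theory covers only highly saturated models.

Grossberg and Lessmann [GL] proved a main gap for the $F^{\mathbf M}_\omega$-saturated models of a totally transcendental $\mathbf M$. They describe their theorem and that of [HS2] as incomparable approximations to the main gap conjecture for $\aleph_\epsilon$-saturated models, and report that Hyttinen and Lessmann proved the conjecture for simple $\mathbf M$. Theorem 0.2 proves it in general.

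The main work is in (i). Without simplicity, a type over a finite set may have no free extension, and the usual construction of $\aleph_\epsilon$-primary models is not available. We replace it by an induction principle (Lemma 1.6). With it we find submodels over which the given model is still $\epsilon$-saturated (Lemma 3.4), and show that the model is prime over a tree of such submodels (Theorem 4.5).

We do not settle the main gap for all $F^{\mathbf M}_\omega$-saturated models, whose first-order case is Question 4.1 (2) of [Sh4]. Section 6 shows that it would need a different dividing line.

## 1. Invariant types

In Sections 1–4, $\mathbf M$ is superstable.

We call $d,d'$ *neighbours over $A$* if they belong to a common infinite indiscernible set over $A$. We say that $b$ *cuts $D$ over $B\subseteq D$* if there are neighbours $d,d'\in D$ over $B$ with $d\not\equiv_{Bb}d'$. This is strong splitting, except that the indiscernible set need not lie in $D$. Since parameters can be added to $d$ and $d'$, cutting over $B$ implies cutting over each subset of $B$.

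**1.1 Fact.** ([HS1] Section 1.)

*(i) A complete type over a set is realized if its restrictions to finite sets are.*

*(ii) An infinite order-indiscernible sequence over $A$ is indiscernible as a set, and can be prolonged. Every large enough set of sequences has an infinite subset indiscernible over $A$.*

*(iii) $a\equiv^L_Ab$ iff $a$ and $b$ are equal or joined by a finite chain of neighbours over $A$, iff $f(a)=b$ for some $f\in Saut(A)$. There are at most $\lambda(\mathbf M)$ classes over a finite set.*

*(iv) There is no increasing sequence of types $p_n\in S(B_n)$, $n<\omega$, with $B_n$ finite, such that the realizations of $p_{n+1}$ cut $B_{n+1}$ over $B_n$.*

Here (iv) is the definition of superstability combined with (i). It implies that for all $b$ and $D$ there is a finite subset of $D$ over which $b$ does not cut $D$.

A *global type* is a complete type over $\mathbf M$ whose restrictions $p|A$ to sets are all realized. It is *algebraic* if it is realized itself. Its *class over $B$* is the class of the realizations of $p|A$ for large $A$. It *cuts over $B$* if the realizations of some $p|A$ cut $A$ over $B$. It is *$A$-invariant* if $Aut(A)$ fixes it. A finite $B$ such that $p$ is $B$-invariant is a *base* of $p$, and $p$ is *based in* any set which contains a base.

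Let $p$ and $q$ be $A$-invariant. The product $p\otimes q$ is the global type whose restriction to $D\supseteq A$ is realized by $ab$, where $a\models p|D$ and $b\models q|Da$. For non-algebraic $p$, a *Morley sequence of $p$ over $A$* is a sequence with $a_i\models p|A\{a_j:j<i\}$. It is an indiscernible set over $A$.

**1.2 Lemma.** *Let $p$ and $q$ be $A$-invariant.*

*(i) The realizations of $p|A$ form one class over $A$.*

*(ii) If $a\models p|A$ and $b\models q|Aa$, then $a\models p|Ab$.*

*(iii) If $I$ is indiscernible over $A$, then some cofinite subset of $I$ is indiscernible over $Ab$. If $I$ is a Morley sequence of $p$ over $A$, then all but finitely many of its members realize $p|Ab$.*

**Proof.** For algebraic $p$, (i) is clear. Otherwise any two realizations begin Morley sequences with a common tail. For (ii), apply Fact 1.1 (ii) to a Morley sequence of $p\otimes q$.

For (iii), choose a finite $I_0\subseteq I$ such that $b$ does not cut $AI$ over $AI_0$. If $I$ is infinite, disjoint $n$-sequences of distinct members of $I-I_0$ are neighbours over $AI_0$, and the first claim follows. For the second, first prolong $I$ by an infinite Morley sequence over $AIb$. ∎

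By a *pair* we mean $(X,B)$, where $B$ is finite and $X$ is a class over $B$. The pair $(Y,F)$ *refines* $(X,B)$ if $B\subseteq F$ and $Y\subseteq X$.

**1.3 Lemma.** *Let $\mathcal F$ be a family of refinements of $(X,B)$, containing $(X,B)$. Suppose that for all $(Y,F)\in\mathcal F$:*

*(a) for every finite $F'\supseteq F$, some $(Y',F')\in\mathcal F$ refines $(Y,F)$;*

*(b) the members of $Y$ do not cut $F$ over $B$.*

*Then there is a global type $q$ such that for all $(Y,F)\in\mathcal F$, the members of $Y$ realize $q|F$.*

**Proof.** We first show:

(∗) If $(Y,F)\in\mathcal F$, $c\in Y$, $d,d'\in F$ and $d\equiv^L_Bd'$, then $cd\equiv^L_Bcd'$.

Let $I_1,\dots,I_k$ be countable indiscernible sets over $B$ witnessing a chain from $d$ to $d'$. By (a), (b) and Fact 1.1 (i), some $c'\equiv_Fc$ does not cut $FI_1\dots I_k$ over $B$. Then each $I_l$ is indiscernible over $Bc'$. Hence $c'd\equiv^L_Bc'd'$, and (∗) follows.

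By (a), it suffices to show that two members $(Y^0,F)$ and $(Y^1,F)$ of $\mathcal F$ determine the same type over $F$. For $i<2$ choose successive refinements $(Y^i_n,Fc_0\dots c_{n-1})\in\mathcal F$ of $(Y^i,F)$, taking $c_n\in Y^i_n$ when $n\equiv i \pmod 2$.

For $n_0<\dots<n_k$, the class of $c_{n_0}\dots c_{n_k}$ over $B$ depends only on the parities of $n_1,\dots,n_k$. This follows by induction on $k$: the last term can be replaced by any later term of the same parity, and then (∗) applies to the earlier terms.

So $(c_{2n}c_{2n+1})_{n<\omega}$ is order-indiscernible over $B$, and hence indiscernible as a set. Choose one of $c_{2n},c_{2n+1}$ for each of finitely many $n$. The resulting type over $B$ does not depend on the first choice, and so by symmetry it depends on none of them. Thus $c_0,c_3,c_4,c_7,\dots$ is indiscernible over $B$. It alternates between $Y^0$ and $Y^1$, so Lemma 1.2 (iii) finishes the proof. ∎

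**1.4 Corollary.**

*(i) Two global types which have the same class over a finite $B$, and do not cut over $B$, are equal. In particular, a $B$-invariant type is determined by its restriction to $B$.*

*(ii) Every global type has a base.*

*(iii) If $\mathcal A$ is $\epsilon$-saturated, then $t(a,\mathcal A)$ has a unique global extension based in $\mathcal A$. We denote it by $gt(a,\mathcal A)$.*

**Proof.** For (i), apply Lemma 1.3 to the classes of the two types over the finite supersets of $B$.

For (ii), choose a finite $B$ over which $p$ does not cut, and $c$ in the class of $p$ over $B$. By (i), $Bc$ is a base.

For (iii), choose a finite $B\subseteq\mathcal A$ over which $a$ does not cut $\mathcal A$. Chains of neighbours can be moved into $\mathcal A$, so $\equiv^L_B$-equivalent sequences from $\mathcal A$ have the same type over $Ba$. Put $\phi(x,d)$ in $p$ if $\models\phi(a,d')$ for the $d'\in\mathcal A$ with $d'\equiv^L_Bd$. Then $p$ is a global extension which does not cut over $B$, and as in (ii) it has a base in $\mathcal A$. Uniqueness follows from (i). ∎

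So for $\epsilon$-saturated $\mathcal A$, the relation $A\downarrow_{\mathcal A}D$ of [HS1] says that every $a\in A$ realizes $gt(a,\mathcal A)|\mathcal AD$. We use its symmetry, monotonicity, transitivity and extension properties without mention. Types of infinite sequences are handled through their finite parts.

**1.5 Lemma.** *Let $\mathcal F$ be a non-empty family of global types based in an $\epsilon$-saturated $\mathcal A$. Then some $q\in\mathcal F$ has a base $B\subseteq\mathcal A$ such that no other member of $\mathcal F$ contains $q|B$.*

**Proof.** Suppose not. Given $q_n\in\mathcal F$ with base $B_n\subseteq\mathcal A$, choose $q_{n+1}\ne q_n$ in $\mathcal F$ containing $q_n|B_n$. By Lemma 1.2 (i) and Corollary 1.4 (i), $q_{n+1}$ cuts over $B_n$. Since it is based in $\mathcal A$, witnesses can be found in $\mathcal A$. Let $B_{n+1}\supseteq B_n$ be a base of $q_{n+1}$ in $\mathcal A$ which contains them. The types $q_n|B_n$ contradict Fact 1.1 (iv). ∎

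The next lemma takes the place of induction on rank.

**1.6 Lemma.** *Let $\mathcal G$ be a family of pairs with the following properties.*

*(a) If for some finite $F\supseteq B$ all refinements $(Y,F)$ of $(X,B)$ are in $\mathcal G$, then $(X,B)\in\mathcal G$.*

*(b) Suppose $q$ is $B$-invariant and $X$ is the set of realizations of $q|B$. If $\mathcal G$ contains every refinement $(Y,F)$ of $(X,B)$ whose members do not realize $q|F$, then $(X,B)\in\mathcal G$.*

*Then every pair is in $\mathcal G$.*

**Proof.** Call the pairs outside $\mathcal G$ bad, and suppose there is one. By Fact 1.1 (iv), there is a bad $(X,B)$ with no bad refinement $(Y,F)$ whose members cut $F$ over $B$. By (a), the bad refinements of $(X,B)$ satisfy the assumptions of Lemma 1.3. Let $q$ be the type it gives. Take a base $F\supseteq B$ of $q$ and a bad refinement $(Y,F)$. By Lemma 1.2 (i) and (b), $(Y,F)\in\mathcal G$, a contradiction. ∎

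We say that $a$ *dominates* $b$ over $\mathcal A$ if $y\downarrow_{\mathcal A}a$ implies $y\downarrow_{\mathcal A}ab$ for all $y$.

**1.7 Lemma.** *Suppose $a$ dominates $b$ over an $\epsilon$-saturated $\mathcal A$, and $B$ is a base of $s=gt(ab,\mathcal A)$. Then $s$ is the only global type containing $s|B\cup gt(a,\mathcal A)$.*

**Proof.** We may assume that $s$ is non-algebraic. Let $r$ contain $s|B\cup gt(a,\mathcal A)$. We are free to replace $r$ by a conjugate over $B$. By domination, it suffices to arrange that $r\supseteq s|\mathcal A$.

By Lemma 1.2 (iii), there is a maximal Morley sequence $I$ of $s$ over $B$ in which no member realizes $s|\mathcal AB$. Let $E$ contain a realization of every restriction of $r$ to a finite set. For non-algebraic $r$, an infinite Morley sequence will do. Conjugating $r$ and $E$ over $B$, we may assume that $I$ is a Morley sequence over $BE$.

If $z\in E$ realizes $s|B$, then it realizes $s|BI$ by Lemma 1.2 (ii), and so $s|\mathcal AB$ by the maximality of $I$. By the choice of $E$, $r\supseteq s|\mathcal AB$. ∎

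## 2. Hulls and regular types

**2.1 Definition.**

(i) $E$ *supports* a global type $p$ if every restriction of $p$ to a finite set is realized in $E$.

(ii) An $\epsilon$-saturated $\mathcal H\supseteq E$ is a *hull* of $E$ if $p|E\vdash p|\mathcal H$ for every $p$ supported by $E$.

A set which contains an infinite Morley sequence of $p$ supports $p$. So an $\epsilon$-saturated model supports the types based in it. The types supported by $E$ are closed under products.

If $E$ supports a non-algebraic $p$, then $E$ contains an infinite Morley sequence $I$ of $p$ over any given base $F'$. Moreover, if $F\subseteq F'$ and $y\models p|EF$, then $I\cup\{y\}$ is indiscernible over $F$.

**2.2 Lemma.**

*(i) Suppose $E$ supports $p$, $y\models p|E$, and there is a finite $B\subseteq E$ over which $c$ does not cut $Ey$. Then $y\models p|Ec$.*

*(ii) Every $\epsilon$-saturated $\mathcal B\supseteq E$ contains a hull of $E$ of power at most $|E|+\lambda(\mathbf M)$.*

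**Proof.** Suppose $E$ supports $p$, and $y$ realizes $p|E$ but not $p|Fc$, where $B\subseteq F\subseteq E$ and $F$ is finite. Then $p$ is non-algebraic. Take a Morley sequence $y_0,y_1,\dots$ in $E$ over a base containing $Fc$. The neighbours $y,y_0$ show that $c$ cuts $Ey$ over $B$. This proves (i). Also $yy_0\equiv^L_Fy_1y_2$, so some $c'\equiv^L_Bc$ cuts $E$ over $B$.

By Fact 1.1 (iv), every pair over a finite subset of $E$ has a refinement $(X,B)$, $B\subseteq E$, such that no member of $X$ cuts $E$ over $B$. Choose $c\in X$ in $\mathcal B$. By the above, $p|E\vdash p|Ec$ for all $p$ supported by $E$. Add $c$ to $E$ and iterate, until every class over every finite subset is met. The result is a model by the Tarski–Vaught test. ∎

Global types $p$ and $q$ are *orthogonal*, $p\perp q$, if $p\otimes q$ is the only global type containing $p(x)\cup q(y)$. Suppose both are based in an $\epsilon$-saturated $\mathcal A$. Any completion of $p(x)\cup q(y)$ can be conjugated, fixing $p$ and $q$, to one based in $\mathcal A$. So $p\perp q$ iff all realizations of $p|\mathcal A$ and $q|\mathcal A$ are independent over $\mathcal A$, as in [HS1]. We write $p\perp\mathcal A$ if $p$ is orthogonal to all types based in $\mathcal A$.

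If $p\perp q_1$ and $p\perp q_2$, then $p\perp q_1\otimes q_2$. To see this, pass from $\mathcal A$ to a hull of $\mathcal A$ and the realization of $q_1$.

A global type $p$ is *regular* if $p|\mathcal A$ is regular in the sense of [HS2] Definition 1.1, for an $s$-saturated $\mathcal A$ in which $p$ is based. The choice of $\mathcal A$ does not matter: the finite sets witnessing regularity can be moved into any such model by an automorphism fixing $p$.

**2.3 Fact.** ([HS1] Section 5; [HS2] 1.2, 1.3 and 1.6.)

*(i) For $\xi\ge\lambda(\mathbf M)$ there is an $F^{\mathbf M}_\xi$-primary model over every set. If $\mathcal A$ is $F^{\mathbf M}_\xi$-saturated and $\mathcal B$ is $F^{\mathbf M}_\xi$-primary over $\mathcal AE$, then $y\downarrow_{\mathcal A}E$ implies $y\downarrow_{\mathcal A}\mathcal B$.*

*(ii) If $\mathcal A\subsetneq\mathcal B$ are $s$-saturated, then some element of $\mathcal B-\mathcal A$ has a regular type over $\mathcal A$.*

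*(iii) If $\mathcal A$ is $s$-saturated and a regular type over $\mathcal A$ is not orthogonal to $t(a,\mathcal A)$, then it is realized in the $s$-primary model over $\mathcal Aa$.*

*(iv) If $p$ is regular and $q_0\not\perp p\not\perp q_1$, then $q_0\not\perp q_1$.*

We need versions of these for $\epsilon$-saturated models.

**2.4 Lemma.** *Let $\mathcal A$ be $\epsilon$-saturated.*

*(i) Every non-algebraic $q$ based in $\mathcal A$ is non-orthogonal to a regular type based in $\mathcal A$.*

*(ii) If $p$ is regular and based in $\mathcal A$, and $p\not\perp gt(a,\mathcal A)$, then every $\epsilon$-saturated $\mathcal B\supseteq\mathcal Aa$ realizes $p|\mathcal A$.*

*(iii) A regular $p\not\perp\mathcal A$ is non-orthogonal to a regular type based in $\mathcal A$.*

*(iv) Suppose $p\perp\mathcal A$ is $e$-invariant and $B\subseteq\mathcal A$ is a base of $gt(e,\mathcal A)$. Then every Morley sequence of $p$ over $Be$ is one over $\mathcal Ae$.*

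*(v) Suppose in addition that $\mathcal A^*\supseteq B$ is $\epsilon$-saturated and $gt(e^*,\mathcal A^*)=gt(e,\mathcal A)$. Then the conjugate $p^*$ of $p$ which corresponds to $e^*$ is orthogonal to $\mathcal A^*$.*

**Proof.** (i): By Fact 2.3 (i) and (ii), some regular type is non-orthogonal to $q$. Move its base into $\mathcal A$ by an automorphism fixing $q$.

(ii): Let $q=gt(a,\mathcal A)$. Apply Fact 2.3 (iii) and (i) over an $s$-saturated extension of $\mathcal A$, and then Lemma 1.7. We get a global $s\supseteq q(x)\cup p(y)$ and a finite $B$ such that $s$ is the only global type containing $s|B\cup q$. By an automorphism fixing $p$ and $q$, we may assume that $B\subseteq\mathcal A$. Choose $b\in\mathcal B$ with $ab\models s|B$. Then $gt(ab,\mathcal A)=s$.

(iii): Let $e$ be a base of $p$, which we may assume is not in $\mathcal A$, and let $q=gt(a,\mathcal A)\not\perp p$. In $\mathcal A$ take a Morley sequence $(e_k)_{k<\omega}$ of $gt(e,\mathcal A)$ over a common base of this type and $q$. Let $p_k$ be the corresponding conjugates of $p$. By (ii), a hull $\mathcal H$ of $\mathcal Aa$ contains realizations $y_k$ of $p_k|\mathcal A$.

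If the $p_k$ were pairwise orthogonal, the $y_k$ would be independent over $\mathcal A$. By Fact 1.1 (iv) and Lemma 2.2 (i), some $y_k$ would be independent from $a$ over $\mathcal A$, and so from $\mathcal H$, which contains it. Hence $p_0\not\perp p_1$. Since $e_0e_1\equiv e_0e$, we get $p_0\not\perp p$.

(iv): Let $b$ be a finite Morley sequence of $p$ over a hull $\mathcal H$ of $\mathcal Ae$. If $y\downarrow_{\mathcal A}e$, then $y\downarrow_{\mathcal A}\mathcal H$, and by orthogonality $y\downarrow_{\mathcal A}\mathcal Hb$. So $e$ dominates $b$. The type $gt(eb,\mathcal A)$ is obtained by first realizing $gt(e,\mathcal A)$ and then a power of the corresponding conjugate of $p$. Hence it is $B$-invariant, and Lemma 1.7 gives $t(b,Be)\vdash t(b,\mathcal Ae)$.

(v): Suppose $p^*$ is non-orthogonal to a type with base $u^*\in\mathcal A^*$. Choose $u\in\mathcal A$ with $u\equiv_Bu^*$. Then $eu\equiv e^*u^*$, so $p\not\perp\mathcal A$. ∎

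We say that $\mathcal B$ is *$\epsilon$-saturated over $N\subseteq\mathcal B$* if it meets every class over $NB$, for all finite $B\subseteq\mathcal B$. This is preserved if we shrink $N$ or add finitely many elements of $\mathcal B$ to it.

**2.5 Lemma.** *Let $\mathcal B\supseteq N$ be $\epsilon$-saturated. Suppose that every non-algebraic type based in $\mathcal B$ is non-orthogonal to some $p$, with a base $E\subseteq\mathcal B$, which has an infinite Morley sequence over $NE$ in $\mathcal B$. Then $\mathcal B$ is $\epsilon$-saturated over $N$.*

**Proof.** Let $X$ be a class over $NB_0$, where $B_0\subseteq\mathcal B$ is finite. Apply Lemma 1.5 to $\{gt(b,\mathcal B):b\in X\}$, getting $q$ and $B\supseteq B_0$. If $q$ is algebraic, then $X$ meets $\mathcal B$.

Otherwise take $p$ as in the assumption, and a completion $s\ne q\otimes p$ of $q(x)\cup p(y)$ based in $\mathcal B$. Enlarge $B$ to a base of $s$. By Lemma 1.2 (iii), some $y\in\mathcal B$ realizes $p|NB$. Choose $x$ with $xy\models s|NB$. By Lemma 1.2 (i), $x\in X$. Also $gt(x,\mathcal B)$ contains $q|B$, but by Corollary 1.4 (i) it does not contain $q|By$. This contradicts the choice of $q$. ∎

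## 3. Thin models

For a class $Y$, we write $Y(\mathcal B)$ for the set of its members in $\mathcal B$, and also for the set of their coordinates.

**3.1 Definition.** $\mathcal B$ is *thin over $C\subseteq\mathcal B$* if for every $q$ with a base $B\subseteq\mathcal B$, all Morley sequences of $q$ over $CB$ in $\mathcal B$ are countable.

In the next proof we extend a map by whole classes at a time. This idea comes from Shelah's proof of the uniqueness of prime models ([Sh3] IV §4).

**3.2 Theorem.** *Let $\mathcal B$ be $\epsilon$-saturated, and let $C\subseteq\mathcal B\cap\mathcal B'$ be the union of an increasing sequence $(C_n)_{n<\omega}$. Assume:*

*(a) $\mathcal B$ is thin over $C$;*

*(b) $\mathcal B'$ is $\epsilon$-saturated over each $C_n$;*

*(c) for every $b\in\mathcal B$ and all large $n$, each $w\in C$ realizes $r|C_n$ for some $r$ supported by $C_n$ such that $r|C_n\vdash r|C_nb$.*

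*Then $\mathcal B$ embeds elementarily into $\mathcal B'$ over $C$.*

**Proof.** An *approximation* is an elementary map into $\mathcal B'$ which is the identity on $C$ and has a domain of the form
$$D=C\cup B\cup\bigcup_{Y\in\mathcal Y}Y(\mathcal B).$$
Here $B\subseteq\mathcal B$ is finite and, for some $n$, $\mathcal Y$ is a set of classes over finite subsets of $C_nB$.

**Claim.** Every approximation extends to any given $b\in\mathcal B$.

**Proof.** Moving $\mathcal B'$ by an automorphism over $C$, we may assume that the approximation is the identity. Choose a finite $e$, $B\subseteq e\subseteq D$, over which $b$ does not cut $D$. Increase $n$ so that (c) holds for $be$. By (b), there is $g\in Saut(C_ne)$ with $b'=g(b)\in\mathcal B'$. We show that $b'\equiv_Db$.

A *test* is a sequence $wy$, where $w\in C$ and $y$ is a concatenation of members of classes in $\mathcal Y$. These members need not lie in $\mathcal B$. Below, $F$ denotes a finite set, $e\subseteq F\subseteq C_ne$, which contains the parameters of the classes involved.

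(1) If the tests $d,d'$ are neighbours over $e$ and $c\in\{b,b'\}$, then $d\equiv_{ce}d'$.

Let $w$ list the $C$-parts of $d$ and $d'$. An element of $Saut(Fwb)$ moves $dd'$ into $\mathcal B$, and hence into $D$. This gives (1) for $c=b$.

Now let $r$ be given by (c) for $w$. Both $w$ and $g^{-1}(w)$ realize $r|C_n$, and so $r|C_nbe$. By the remark after Definition 2.1, they are $\equiv^L_{Fb}$-equivalent. Choose $h\in Saut(Fb)$ with $hg^{-1}(w)=w$. Then $hg^{-1}$ fixes $e$, takes $d,d'$ to tests and takes $b'$ to $b$. This gives (1) for $c=b'$.

By (1) and Fact 1.1 (iii):

(2) If $wy$ is a test, $y\equiv^L_{Fw}y'$ and $c\in\{b,b'\}$, then $wy\equiv_{ce}wy'$.

Next we show:

(3) For every test $wy$ there is a test $w'y'$, with $w'\in C_n$, such that $wy\equiv_{ce}w'y'$ for both $c\in\{b,b'\}$.

We may assume that $w\notin C_n$. By (c), there is an infinite $I\subseteq C_n$ such that $I\cup\{w\}$ is indiscernible over $F$. Prolong this to a large indiscernible set $J$. For $v\in J-\{w\}$, let $g_v\in Aut(F)$ exchange $v$ and $w$ and fix the rest of $J$.

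By Fact 1.1 (ii), there are distinct $v,v'$ such that $vg_v(y)$ and $v'g_{v'}(y)$ are neighbours over $F$. Applying $g_v^{-1}$, we find $y^*$ such that $wy$ and $v'y^*$ are neighbours over $F$. Take $w'\in I$ and $h\in Saut(Fw)$ with $h(v')=w'$. Then $wh(y)$ and $w'h(y^*)$ are tests and neighbours. By (2) and (1), $y'=h(y^*)$ is as required.

Finally, if $w'\in C_n$ and $w'y'$ is a test, then by (2)
$$b'w'y'\equiv_e bw'g^{-1}(y')\equiv_e bw'y'.$$
With (3), this gives $b'\equiv_Db$. ∎ Claim.

Let $\mathcal G$ consist of the pairs $(X,B)$ with the following property: for all $\mathcal B$, $\mathcal B'$ and $(C_n)$ as in the theorem, every approximation whose domain $D$ contains $B$ extends to $D\cup X(\mathcal B)$. This family is invariant under automorphisms.

Notice that an approximation can be extended to any set of classes from $\mathcal G$, provided their parameters lie in one set $C_mF$, with $F\subseteq D$ finite. We add the classes one at a time, and all unions along the way are approximations.

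We check the assumptions of Lemma 1.6. For (a), move $F$ into $\mathcal B$ by an element of $Saut(B)$. Extend to $F$ by the Claim, and then to all subclasses of $X$ over $F$.

For (b), the algebraic case follows from the Claim. Otherwise let $S\subseteq\mathcal B$ be a maximal Morley sequence of $q$ over $CB$. By thinness, $S$ is an increasing union of finite sets $S_k$, $k<\omega$. At step $k$ extend to $S_k$. Then extend to all refinements $(Y,F)$ of $(X,B)$, with $F\subseteq C_kBS_k$, whose members do not realize $q|F$. By the maximality of $S$, the union of these maps is defined on $X(\mathcal B)$. Restrict it to $D\cup X(\mathcal B)$.

So all pairs are in $\mathcal G$. Now extend $id_C$ to all classes over $\emptyset$. ∎

**3.3 Lemma.** *For every $N$ there is a model which is $\epsilon$-saturated and thin over $N$.*

**Proof.** Naming the elements of $N$ preserves homogeneity and superstability, so we may assume that $N=\emptyset$.

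A *stage* is a triple $(\mathcal N,B,\mathcal Y)$ such that $\mathcal N$ is $\epsilon$-saturated, $B\subseteq\mathcal N$ is finite, $\mathcal Y$ is a set of classes over subsets of $B$, and no $Y(\mathcal N)$, $Y\in\mathcal Y$, contains an uncountable indiscernible set. A stage $(\mathcal N',B',\mathcal Y')$ *extends* it if $B\subseteq B'$, $\mathcal Y\subseteq\mathcal Y'$ and $Y(\mathcal N')=Y(\mathcal N)$ for all $Y\in\mathcal Y$. No inclusion between the models is required.

**Claim.** Let $(\mathcal N_i,B_i,\mathcal Y_i)$, $i<\delta$, be a chain of stages. Let $D$ be the union of the sets $B_i$ and $Y(\mathcal N_i)$, $Y\in\mathcal Y_i$, and let $\mathcal N$ be a hull of $D$. Then $Y(\mathcal N)=Y(\mathcal N_i)$ for all $Y\in\mathcal Y_i$.

**Proof.** Let $j\ge i$ and $E=B_i\cup Y(\mathcal N_i)=B_i\cup Y(\mathcal N_j)$. We first show that for $x,x'\in Y$, $x\equiv_Ex'$ implies $x\equiv_{\mathcal N_j}x'$.

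Given $b\in\mathcal N_j$, choose a finite $F$, $B_i\subseteq F\subseteq E$, over which $b$ does not cut $E$. Any two members of $Y$ can be moved into $E$ by an element of $Saut(Fb)$. So members of $Y$ which are neighbours over $F$ have the same type over $Fb$. Since $E$ meets the class of $x$ over $F$, we have $x\equiv^L_Fx'$. Hence $x\equiv_bx'$.

Now let $x\in Y(\mathcal N)$ and $r=gt(x,\mathcal N_i)$. Then $Y(\mathcal N_i)$ supports $r$. By the above, $x\models r|\mathcal N_j$ for all $j\ge i$. So $x$ realizes $r|D$, and therefore $r|\mathcal N$. Thus $r$ is algebraic and $x\in\mathcal N_i$. ∎ Claim.

Let $\mathcal G$ consist of the pairs $(X,A)$ such that every stage $(\mathcal N,B,\mathcal Y)$ with $A\subseteq B$ has an extension $(\mathcal N',B,\mathcal Y\cup\{X\})$. This family is invariant under automorphisms. By the Claim, any set of classes from $\mathcal G$ over subsets of $B$ can be added to a stage. So it suffices to check the assumptions of Lemma 1.6: we can then add all classes over $\emptyset$, and get a model with no uncountable indiscernible set.

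For (a), move $F$ into $\mathcal N$ by an element of $Saut(A)$. Add $F$ to $B$, and add all subclasses of $X$ over $F$. By Lemma 1.2 (iii), an infinite indiscernible subset of $X$ lies, up to a finite set, in one of these. So we can add $X$ and discard the auxiliary classes and parameters.

For (b), we may assume that $q$ is non-algebraic. Starting from the given stage, we build a chain $(\mathcal N_k,B_k,\mathcal Y_k)$, $k<\omega$. We put into $B_{k+1}$ a realization of $q|B_k$ from $\mathcal N_k$. We put into $\mathcal Y_{k+1}$ all subclasses of $X$ over $B_{k+1}$ whose members do not realize $q|B_{k+1}$.

We take one further precaution at the first $k$, if there is one, at which some global type non-orthogonal to $q$ has a class $Y\in\mathcal Y_k$. Any such type can be conjugated, over a given finite subset of $\mathcal N_k$, to one of the same kind based in $\mathcal N_k$. So Lemma 1.5 gives such a type $r$, with a base $E$, $B_k\subseteq E\subseteq\mathcal N_k$, for which:

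(∗) $r$ is the only global type containing $r|E$ which is non-orthogonal to $q$.

Enlarge $E$ inside $\mathcal N_k$ to a base of some completion $s\ne q\otimes r$ of $q(x)\cup r(y)$. Let $J$ be a maximal Morley sequence of $r$ over $E$ in $\mathcal N_k$. Since $J\subseteq Y(\mathcal N_k)$, it is countable and lies in all later models. We arrange that $E\subseteq B_{k+1}$ and $J\subseteq B_\omega=\bigcup_lB_l$.

Let $D$ and $\mathcal N$ be as in the Claim. We show that no $x\in\mathcal N$ realizes $q|B_\omega$. Such an $x$ would realize $q|\mathcal H$, where $\mathcal H\subseteq\mathcal N$ is a hull of $B_\omega$.

Suppose first that the precaution was taken. Choose $y\in\mathcal N$ with $xy\models s|E$. By (∗), $gt(y,\mathcal H)=r$. But $y\in Y(\mathcal N)=Y(\mathcal N_k)$, which contradicts the maximality of $J$.

Suppose it was not taken. Then $q\perp gt(y,\mathcal H')$ for every $\epsilon$-saturated $\mathcal H'\supseteq\mathcal H$ and every member $y$ of a class in $\bigcup_k\mathcal Y_k$. Adding finitely many such $y$ one at a time, and taking hulls, we see that $x\models q|D$. Hence $x\models q|\mathcal N$, which is absurd.

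So an uncountable indiscernible subset of $X(\mathcal N)$ would have, for some $k$, uncountably many members which do not realize $q|B_{k+1}$. Almost all of them would lie in one class from $\mathcal Y_{k+1}$, which is impossible. Thus $\mathcal N$ gives the required extension. ∎

**3.4 Lemma.** *If $\mathcal B$ is $\epsilon$-saturated over $N$, then there is an $\epsilon$-saturated $\mathcal H$, $N\subseteq\mathcal H\subseteq\mathcal B$, such that $\mathcal B$ is $\epsilon$-saturated over $\mathcal H$.*

**Proof.** By Lemma 3.3, let $\mathcal H$ be $\epsilon$-saturated and thin over $N$, and let $\mathcal H'$ be $\epsilon$-saturated and thin over $\mathcal H$.

**Claim.** $\mathcal H'$ is thin over $N$.

**Proof.** Let $q$ be non-algebraic with base $B\subseteq\mathcal H'$. By Lemma 2.4 (i), (iii) and Fact 2.3 (iv), there is a regular $p\not\perp q$ based in $\mathcal H'$ which is either orthogonal to $\mathcal H$ or based in $\mathcal H$. We find a base $E$ of $p$ and a countable $S_0$, $E\subseteq S_0\subseteq\mathcal H'$, such that Morley sequences of $p$ over $NS_0$ are Morley sequences over $\mathcal HE$.

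If $p\perp\mathcal H$, use Lemma 2.4 (iv). Otherwise take $E\subseteq\mathcal H$ and $S_0=EJ$, where $J$ is a maximal Morley sequence of $p$ over $NE$ in $\mathcal H$. Then $J$ is countably infinite. Let $\mathcal K\subseteq\mathcal H$ be a hull of $NS_0$. A Morley sequence of $p$ over $NS_0$ is one over $\mathcal K$. Since $\mathcal H$ omits $p|\mathcal K$, Lemma 2.4 (ii) gives $p\perp gt(w,\mathcal K)$ for all $w\in\mathcal H$. So the sequence is a Morley sequence over $\mathcal H$.

It follows that a maximal Morley sequence $S_1$ of $p$ over $NS_0$ in $\mathcal H'$ is countable. Let $S\subseteq\mathcal H'$ be countable and contain $S_0S_1B$ and an infinite Morley sequence of $q$ over $B$. If $\mathcal H'$ realized $q|NS$, it would realize $q$ over a hull of $NS$ inside $\mathcal H'$. By Lemma 2.4 (ii) it would then realize $p|NS$, contrary to the choice of $S_1$. So by Lemma 1.2 (iii), Morley sequences of $q$ over $NB$ in $\mathcal H'$ are countable. ∎ Claim.

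Apply Theorem 3.2 with $C_n=N$ for all $n$, in which case (c) is trivial. We may thus assume that $\mathcal H'\subseteq\mathcal B$.

Every non-algebraic type based in $\mathcal B$ is non-orthogonal to a regular $p$ based in $\mathcal B$ which is based in $\mathcal H$ or orthogonal to $\mathcal H$. In the first case $p$ has an infinite Morley sequence over $\mathcal H$ in $\mathcal H'$. In the second, Lemma 2.4 (iv) gives one in $\mathcal B$ over $\mathcal H$ and a base of $p$. Now apply Lemma 2.5. ∎

## 4. Superstable with ndop

Recall that $\mathbf M$ has *$\xi$-dop* if there are $F^{\mathbf M}_\xi$-saturated $\mathcal A_0\subseteq\mathcal A_1,\mathcal A_2$ with $\mathcal A_1\downarrow_{\mathcal A_0}\mathcal A_2$, and a non-algebraic type over an $F^{\mathbf M}_\xi$-primary model over $\mathcal A_1\mathcal A_2$ which is orthogonal to both $\mathcal A_1$ and $\mathcal A_2$. In this section $\mathbf M$ does not have $\lambda(\mathbf M)$-dop.

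**4.1 Lemma.** *Let $\mathcal A_0\subseteq\mathcal A_1,\mathcal A_2\subseteq\mathcal A_3$ be $\epsilon$-saturated, with $\mathcal A_1\downarrow_{\mathcal A_0}\mathcal A_2$. Suppose that for $i=1,2$, $y\downarrow_{\mathcal A_i}\mathcal A_1\mathcal A_2$ implies $y\downarrow_{\mathcal A_i}\mathcal A_3$. Then no non-algebraic $q$ based in $\mathcal A_3$ is orthogonal to both $\mathcal A_1$ and $\mathcal A_2$.*

This applies when $\mathcal A_3$ is a hull of $\mathcal A_1\mathcal A_2$. With Fact 2.3 (i), it also shows that $\mathbf M$ does not have $\lambda(\mathbf M)^+$-dop.

**Proof.** Suppose $q$ is a counterexample with base $e\in\mathcal A_3$. Choose $b_i\in\mathcal A_i$ so that $e$ does not cut $\mathcal A_1\mathcal A_2$ over $b_1b_2$.

We show that $b_2$ dominates $e$ over $\mathcal A_1$. Let $\mathcal H\subseteq\mathcal A_2$ be a hull of $\mathcal A_0b_2$. Then $\mathcal A_2\downarrow_{\mathcal H}\mathcal A_1$, and so $\mathcal A_2\downarrow_{\mathcal H}\mathcal A_1e$ by Lemma 2.2 (i). Suppose $y\downarrow_{\mathcal A_1}b_2$. Then $\mathcal A_1y\downarrow_{\mathcal A_0}b_2$, so $\mathcal A_1y\downarrow_{\mathcal A_0}\mathcal H$. Moving $y$ over $\mathcal A_1\mathcal He$, we may assume that $\mathcal A_2\downarrow_{\mathcal H}\mathcal A_1ey$. Then $\mathcal A_1y\downarrow_{\mathcal A_0}\mathcal A_2$. Hence $y\downarrow_{\mathcal A_1}\mathcal A_2$, and so $y\downarrow_{\mathcal A_1}b_2e$.

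Symmetrically, $b_1$ dominates $e$ over $\mathcal A_2$. Let $B_1\subseteq\mathcal A_1$ and $B_2\subseteq\mathcal A_2$ be bases of $gt(b_2e,\mathcal A_1)$ and $gt(b_1e,\mathcal A_2)$.

Choose an $s$-saturated $\mathcal A_0^*\supseteq\mathcal A_0$ with $\mathcal A_0^*\downarrow_{\mathcal A_0}\mathcal A_1\mathcal A_2$. Then choose $s$-saturated $\mathcal A_i^*\supseteq\mathcal A_0^*\mathcal A_i$, $i=1,2$, independent over $\mathcal A_0^*$. We have $b_2\downarrow_{\mathcal A_0}\mathcal A_1^*$ and $b_1\downarrow_{\mathcal A_0}\mathcal A_2^*$.

In an $s$-primary model over $\mathcal A_1^*\mathcal A_2^*$, take $e^*$ realizing $t(e,B_1B_2b_1b_2)$. By Lemma 1.7, $gt(e^*,\mathcal A_i^*)=gt(e,\mathcal A_i)$ for $i=1,2$. By Lemma 2.4 (v), the corresponding conjugate of $q$ witnesses $\lambda(\mathbf M)$-dop. ∎

**4.2 Definition.** An *$\epsilon$-decomposition* of $\mathcal B$ consists of a rooted tree $T$, whose nodes have finite height, and $\epsilon$-saturated $\mathcal A_t\subseteq\mathcal B$, $t\in T$, of power at most $\lambda(\mathbf M)$, together with the following data. We write $t^-$ for the predecessor of $t$.

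(i) $R_t$ is a maximal set of pairwise orthogonal regular types which are based in $\mathcal A_t$ and, unless $t$ is the root, orthogonal to $\mathcal A_{t^-}$.

(ii) For $p\in R_t$, $I_{t,p}$ is a maximal Morley sequence of $p$ over $\mathcal A_t$ in $\mathcal B$, and *it is infinite*.

(iii) The immediate successors $u$ of $t$ correspond bijectively to the members $a_u$ of the sequences $I_{t,p}$, and $\mathcal A_u$ is a hull of $\mathcal A_ta_u$.

We write $p_u=gt(a_u,\mathcal A_{u^-})$ and $C=\bigcup_{t\in T}\mathcal A_t$. The unions over $t\ge u$ and over $t\not\ge u$ are denoted by $C_{\ge u}$ and $C_{\not\ge u}$.

**4.3 Lemma.** *Every $\epsilon$-saturated $\mathcal B$ has an $\epsilon$-decomposition.*

**Proof.** We choose the models by induction on height, so that $\mathcal B$ is $\epsilon$-saturated over each $\mathcal A_t$. This makes the sequences $I_{t,p}$ infinite. Apply Lemma 3.4 to $N=\emptyset$ at the root, and to $N=\mathcal A_{u^-}a_u$ at any other node $u$. Inside the resulting model, take a hull of $N$ by Lemma 2.2 (ii). ∎

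**4.4 Lemma.** *For every $\epsilon$-decomposition the following hold.*

*(i) $C_{\ge u}\downarrow_{\mathcal A_{u^-}}C_{\not\ge u}$ for every $u$ other than the root.*

*(ii) Every $\epsilon$-saturated $\mathcal B'\supseteq C$ has an $\epsilon$-saturated submodel $\mathcal N\supseteq C$ such that every non-algebraic type based in $\mathcal N$ is non-orthogonal to a member of some $R_t$.*

**Proof.** Well-order $T$ so that each node comes after its predecessor. For $i\ge1$ let $T_i$ consist of the first $i$ nodes, and let $P_i$ list the $a_u$ with $u\notin T_i$ and $u^-\in T_i$. We build an increasing continuous chain of $\epsilon$-saturated $\mathcal N_i\subseteq\mathcal B'$, with $\mathcal A_t\subseteq\mathcal N_i$ for $t\in T_i$, such that:

(1) $P_i$ realizes over $\mathcal N_i$ the product of the corresponding types $p_u$;

(2) every regular type based in $\mathcal N_i$ is non-orthogonal to some $\mathcal A_t$.

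Let $\mathcal N_1$ be the model at the root. Then (1) holds by orthogonality. Both conditions pass to limits.

Let $t$ be the next node after $T_i$, and let $P=P_i-\{a_t\}$. By (1) and since $\mathcal A_t$ is a hull,
$$\mathcal A_t\downarrow_{\mathcal A_{t^-}}\mathcal N_iP.\tag{3}$$
Let $\mathcal N_{i+1}\subseteq\mathcal B'$ be a hull of $\mathcal N_i\mathcal A_t$. By (3) and orthogonality, the $a_u$ with $u^-=t$ are independent over $\mathcal A_t$ from each other and from $\mathcal N_iP$. So $P_{i+1}$ realizes the required product over $\mathcal N_i\mathcal A_t$, and hence over $\mathcal N_{i+1}$. Condition (2) follows from Lemma 4.1, Lemma 2.4 (iii) and Fact 2.3 (iv).

For (i), choose the ordering so that the nodes $t\not\ge u$ come first. By (3) and Lemma 1.2 (ii), $C_{\not\ge u}$ stays independent over $\mathcal A_{u^-}$ from the models above $u$ as they are added.

For (ii), let $\mathcal N=\bigcup_i\mathcal N_i$. By Lemma 2.4 (i) and Fact 2.3 (iv), it suffices to consider a regular $q$. Take a minimal $t$ with $q\not\perp\mathcal A_t$. By Lemma 2.4 (iii), $q$ is non-orthogonal to a regular $q'$ based in $\mathcal A_t$. Unless $t$ is the root, $q'\perp\mathcal A_{t^-}$. So $q'$, and with it $q$, is non-orthogonal to a member of $R_t$. ∎

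**4.5 Theorem.** *Let $C$ be the union of an $\epsilon$-decomposition of an $\epsilon$-saturated $\mathcal B$.*

*(i) No proper $\epsilon$-saturated submodel of $\mathcal B$ contains $C$.*

*(ii) $\mathcal B$ embeds elementarily over $C$ into every $\epsilon$-saturated $\mathcal B'\supseteq C$.*

**Proof.** (i): Inside a given $\epsilon$-saturated submodel containing $C$, take $\mathcal N$ as in Lemma 4.4 (ii). Suppose $b\in\mathcal B-\mathcal N$. Then $gt(b,\mathcal N)$ is non-orthogonal to some $p\in R_t$. By Lemma 2.4 (ii), $\mathcal B$ realizes $p|\mathcal N$. This contradicts the maximality of $I_{t,p}$.

(ii): We may assume that $\mathcal B'$ itself has the property of $\mathcal N$ in Lemma 4.4 (ii). Partition each $I_{t,p}$ into infinite pieces indexed by $\omega$. Let $T^n$ consist of the nodes $t$ such that for all $u\le t$ other than the root, $a_u$ lies in a piece of index $<n$. Put $C_n=\bigcup_{t\in T^n}\mathcal A_t$. We check (a)–(c) of Theorem 3.2.

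(a): Suppose $I\cup\{x\}\subseteq\mathcal B$, $x\notin I$, is an infinite Morley sequence over $CB$. A hull of $CBI$ in $\mathcal B$ omits $x$, contrary to (i).

(b): For $p\in R_t$, infinitely many $a_u\in I_{t,p}$ have $u\notin T^n$. By Lemma 4.4 (i), they form a Morley sequence over $C_n\mathcal A_t$. So Lemma 2.5 applies to $\mathcal B'$ and $C_n$.

(c): Let $b\in\mathcal B$. Take $n$ so large that $C_n$ has a finite subset over which $b$ does not cut $C$. Let $W$ enumerate the sets $C_{\ge u}$, for $u$ minimal outside $T^n$, and let $s$ be the product of the types $gt(C_{\ge u},\mathcal A_{u^-})$. Then $s$ is $C_n$-invariant, and its finite parts are supported by $C_n$. By Lemma 4.4 (i), $W\models s|C_n$. By Lemma 2.2 (i), $W\models s|C_nb$.

For $w\in C$, let $r$ be the corresponding part of $s$, with the coordinates from $C_n$ kept constant. Suppose $w'\models r|C_n$. Moving $w'$ over $C_nb$, we may assume that $W\models s|C_nbw'$. By Lemma 1.2 (ii), $w'\models r|C$. By (i) and Lemma 2.2 (ii), $\mathcal B$ is a hull of $C$. Hence $w'\models r|C_nb$. ∎

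A *regular $s$-free tree* of [HS2] is an independent tree of models with an $s$-primary model over $\emptyset$ at the root. Each other model is $s$-primary over its predecessor and a realization of a regular type, and this type is orthogonal to the model before the predecessor, if there is one. $\mathbf M$ is *shallow* if no such tree has an infinite branch, and *deep* otherwise. The *depth* of a shallow $\mathbf M$ is the supremum of $Dp(P)+1$ over these trees $P$, where $Dp(P)$ is the rank of the root.

**4.6 Lemma.** *Suppose $\mathbf M$ is shallow of depth $\gamma$. Then $\gamma<|S(\emptyset)|^+$. The tree $T$ of every $\epsilon$-decomposition has no infinite branch, and $Dp(T)<\gamma$.*

**Proof.** For regular global types, write $p'\prec p$ if there are an $\epsilon$-saturated $\mathcal A$ and $a,e$ such that $gt(a,\mathcal A)=p$, $a$ dominates $e$ over $\mathcal A$, and some conjugate of $p'$ is $e$-invariant and orthogonal to $\mathcal A$. This depends only on the conjugacy classes. Let $P$ be the tree of finite $\prec$-decreasing sequences of conjugacy classes.

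In an $\epsilon$-decomposition, and in a regular $s$-free tree, the types decrease along branches. So each of these trees has an order-preserving map into $P$.

Conversely, suppose $p'\prec p$ and $gt(a^*,\mathcal A^*)=p$, where $\mathcal A^*$ is $s$-saturated. Let $\mathcal B^*$ be $s$-primary over $\mathcal A^*a^*$. Conjugating the witnesses by an automorphism fixing $p$, we may assume that a base $B\subseteq\mathcal A$ of $gt(ae,\mathcal A)$ lies in $\mathcal A^*$. Choose $e^*\in\mathcal B^*$ with $a^*e^*\equiv_Bae$. By Lemmas 1.7 and 2.4 (v), some conjugate of $p'$ is based in $\mathcal B^*$ and orthogonal to $\mathcal A^*$. So we can build a regular $s$-free tree on $P$, choosing each new realization independent from what has been built.

Hence $P$ has no infinite branch and $\gamma=Dp(P)+1$. By Corollary 1.4, the conjugacy class of a global type $p$ is determined by $t(aB,\emptyset)$, where $B$ is a base and $a\models p|B$. Thus $|P|\le|S(\emptyset)|$, and the lemma follows. ∎

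**Proof of Theorem 0.2 (i).** Take an $\epsilon$-decomposition of an $\epsilon$-saturated model of power $\aleph_\alpha$. Enumerate each $\mathcal A_t$ in length $\lambda(\mathbf M)$, allowing repetitions. Label the root with the type of its model, and every other $t$ with the type of $(\mathcal A_{t^-},\mathcal A_t)$. There are at most $2^{\lambda(\mathbf M)}$ labels.

Suppose two models have isomorphic labelled trees. By Lemma 4.4 (i) and Corollary 1.4 (iii), the induced map between the unions of their decompositions is elementary. By Theorem 4.5 (ii) it extends to an elementary embedding, and by Theorem 4.5 (i) this embedding is onto.

Let $\mu=|\alpha|+\lambda(\mathbf M)$. A labelled tree is determined by the label of its root and the number of copies of each labelled tree immediately above the root. So by induction on $\beta$, there are at most $\beth_{\beta+1}(\mu)$ labelled trees of rank $\beta$ and power at most $\aleph_\alpha$. By Lemma 4.6, the number of models is at most $\beth_\gamma(\mu)$. ∎

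## 5. Not classifiable

For superstable $\mathbf M$, and for regular $\xi$, we can quote [HS2]. To reach singular $\xi$ in the strictly stable case, we combine the construction of [HS3] and [HS2] Section 4 with the following theorem of Shelah.

**5.1 Fact.** ([Sh6], the main theorem, with Section 1 there.) *Let $\xi>\mu$ be infinite. There are $2^\xi$ trees of power $\xi$, consisting of sequences of ordinals of length $\le\omega$, with the following property. If $I\ne J$ are among them, $\chi$ is a large regular cardinal and $x\in H(\chi)$, then there are $\eta\in I$ of length $\omega$ and $M_n\prec N_n\prec M_{n+1}\prec(H(\chi),\in)$, $n<\omega$, such that:*

*(a) $I,J,\mu,x\in M_0$, and $M_n\cap\mu=M_0\cap\mu$ for all $n$;*

*(b) for each $n$ there is $k$ with $\eta{\restriction}k\in M_n$ and $\eta{\restriction}(k+1)\in N_n-M_n$;*

*(c) if $\nu\in J$ has length $\omega$, then $\{\nu{\restriction}l:l<\omega\}\cap N_n\subseteq M_n$ for all large $n$.*

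**5.2 Lemma.** *If $\mathbf M$ is stable and unsuperstable and $\xi>\lambda_r(\mathbf M)$, then there are $2^\xi$ non-isomorphic $e$-saturated models of power $\xi$.*

**Proof.** Put $\mu=\lambda_r(\mathbf M)$, which is uncountable. Let $J$ be one of the trees of Fact 5.1. The construction at the beginning of [HS2] Section 4 gives $F^{\mathbf M}_\mu$-saturated models $\mathcal A_\eta$, $\eta\in J$, of power $\mu$, which increase along branches.

For $\rho$ of successor length, the union of the models at and above $\rho$ is independent from the other models over $\mathcal A_{\rho^-}$. The branches are coherent copies of one chain, whose top contains a sequence that depends on each finite level over the previous one. So there are $a_\eta\in\mathcal A_\eta$ for $\eta$ of length $\omega$, and $d_\rho\in\mathcal A_\rho$ for $\rho$ of successor length, such that:

(1) The $d_\rho$ with a given $\rho^-$ form an indiscernible set. If $\rho\subseteq\eta$ and $\rho'\ne\rho$ has the same predecessor, then $a_\eta d_\rho\not\equiv a_\eta d_{\rho'}$.

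Let $U$ be the set of non-empty subtrees of $J$ generated by finitely many nodes. It is closed under finite unions and intersections, and inclusion is well-founded on it. If $u$ is generated by one node $\eta$, call it a *path* and put $\mathcal A_u=\mathcal A_\eta$. List the other members of $U$ so that subsets come first. For each such $s$, let $\mathcal A_s$ be $F^{\mathbf M}_\mu$-primary over $E_s=\bigcup_{v\subsetneq s}\mathcal A_v$, and let $D_s$ be the union of the models defined earlier.

As in [Sh3] XII §2, we prove two statements by simultaneous induction along the list.

(2) Let $u\in U$, and let $B_v\subseteq\mathcal A_v$ of power $<\mu$ be given for fewer than $\mu$ many $v$. Then some elementary map $g$ on $\bigcup_vB_v$ takes each $B_v$ into $\mathcal A_{v\cap u}$, and is the identity on $B_v$ when $v\subseteq u$.

(3) If $s$ is not a path, $B\subseteq\mathcal A_s$ and $|B|<\mu$, then $t(B,B')\vdash t(B,D_s)$ for some $B'\subseteq E_s$ of power $<\mu$.

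For (3), choose $B'$ isolating $t(B,E_s)$. By (2) for the earlier models, with $u=s$, every sequence from $D_s$ is conjugate over $B'$ to one in $E_s$. So $B'$ is as required.

For (2), enlarge the family so that for each $s$ in it which is not a path, the set $B_s'$ given by (3) lies in $\bigcup_{v\subsetneq s}B_v$. We first define $g$ for the paths. Take the minimal nodes $\rho\notin u$ in turn. By independence and saturation, the part of the family at and above $\rho$ can be moved into $\mathcal A_{\rho^-}$ over the rest.

Then take the other $s$ in order. If $s\subseteq u$, extend $g$ by the identity on $B_s$. Otherwise map $B_s$ to a realization of $g(t(B_s,B_s'))$ in $\mathcal A_{s\cap u}$. In both cases the map stays elementary by (3).

The model $\mathcal B_J=\bigcup_{u\in U}\mathcal A_u$ is $e$-saturated and has power $\xi$. Suppose $f:\mathcal B_I\to\mathcal B_J$ is elementary and $I\ne J$. Apply Fact 5.1 with $x$ coding $f$ and both constructions. Choose $u\in U$ with $b=f(a_\eta)\in\mathcal A_u$. By (c), there is $n$ with $u\cap N_n\subseteq M_n$. Let $k$ be as in (b), let $\rho=\eta{\restriction}(k+1)$, and let $S\in M_n$ be the set of immediate successors of $\eta{\restriction}k$ in $I$.

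By (a), a set in $M_n$ of power at most $\mu$ does not meet $N_n-M_n$. So $|S|>\mu$. Applying to $\rho$ a permutation of $S$ which lies in $M_n$ and has no fixed points, we get a second node $\rho'\in S\cap(N_n-M_n)$. Choose $v\in U\cap N_n$ with $f(d_\rho),f(d_{\rho'})\in\mathcal A_v$. The generators of $u\cap v$ lie in $u\cap N_n$, so $u\cap v\in M_n$.

By [HS1] Lemma 2.1, all but at most $\mu$ of the $f(d_\sigma)$, $\sigma\in S$, have the same type over $\mathcal A_{u\cap v}$. The set of exceptions is in $M_n$, so it contains neither $\rho$ nor $\rho'$. By (2), the type of $b$ over $f(d_\rho)f(d_{\rho'})$ is realized in $\mathcal A_{u\cap v}$. Hence $bf(d_\rho)\equiv bf(d_{\rho'})$, contrary to (1). ∎

**Proof of Theorem 0.2 (ii).** For stable $\mathbf M$ it suffices to find $2^\xi$ non-isomorphic $e$-saturated models of power $\xi$.

If $\mathbf M$ is unsuperstable, use Lemma 5.2. If it is superstable with $\lambda(\mathbf M)$-dop, [HS2] Theorem 3.1 gives them for all $\xi>\lambda_r(\mathbf M)^{++}$. If it is superstable, deep and without $\lambda(\mathbf M)$-dop, then by Lemma 4.1 it does not have $\lambda(\mathbf M)^+$-dop either. So [HS2] Theorem 2.11 gives them for all $\xi>\lambda(\mathbf M)$.

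Suppose $\mathbf M$ is unstable. Let $\kappa>|L|$ be regular, uncountable and larger than the number of classes over any finite set. An $F^{\mathbf M}_\kappa$-saturated model contains, over each finite subset, a conjugate of a set of representatives of the classes. So locally $F^{\mathbf M}_\kappa$-saturated models are $\epsilon$-saturated.

Lemma 3.2 of [HS2] gives an Ehrenfeucht–Mostowski template in a language of power $2^{<\kappa}$. Its skeleton is ordered by an $L$-formula, and the $L$-reducts of its models are, up to isomorphism, locally $F^{\mathbf M}_\kappa$-saturated submodels of $\mathbf M$. By Shelah's theorem ([Sh3] VIII §3, [Sh5] §3), a template with such an ordering formula has $2^\xi$ non-isomorphic $L$-reducts in every power $\xi$ above that of its language. ∎

## 6. Local saturation

We return to the classes studied in [HS2].

**6.1 Corollary.** *Suppose $\mathbf M$ is stable and $\kappa\le\lambda(\mathbf M)<2^\kappa$. Then Theorem 0.2 holds for the locally $F^{\mathbf M}_\kappa$-saturated models. In particular, if $\lambda(\mathbf M)<2^\omega$, it holds for the $F^{\mathbf M}_\omega$-saturated models.*

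**Proof.** For stable $\mathbf M$, the models in the proof of Theorem 0.2 (ii) are $e$-saturated. So it suffices to show that every $F^{\mathbf M}_\kappa$-saturated $\mathcal A$ is $\epsilon$-saturated. We may assume that $\kappa$ is least with $2^\kappa>\lambda(\mathbf M)$. Let $B\subseteq\mathcal A$ be finite and $c\notin\mathcal A$.

As in [Sh1], $t(c,\mathcal A)$ does not split over some $A$ with $B\subseteq A\subseteq\mathcal A$ and $|A|<\kappa$. Otherwise there is a splitting chain of length $\kappa$, and its conjugates along a binary tree give $2^\kappa$ types over a set of power $2^{<\kappa}\le\lambda(\mathbf M)$.

Choose $c_n\in\mathcal A$ realizing $t(c,Ac_0\dots c_{n-1})$. Then $c_0,c_1,\dots,c$ is indiscernible over $A$, so $c_0\equiv^L_Bc$. ∎

The inequality $\lambda(\mathbf M)<2^\kappa$ cannot be weakened to $\lambda(\mathbf M)\le2^\kappa$.

**6.2 Theorem.** *For every regular $\kappa$ there is a classifiable $\mathbf M$ with $\lambda(\mathbf M)=2^\kappa$ which has $2^\xi$ non-isomorphic $F^{\mathbf M}_\kappa$-saturated models in every power $\xi\ge2^\kappa$.*

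**Proof.** Let $\mathbf M$ consist of a large set $P$ and, for each two-element $s\subseteq P$, a copy $K_s$ of the set of functions $\kappa\to2$. The language has a predicate for $P$, the relation "$x\in K_s$ for some $s\ni y$", and relations $E_i$, $i<\kappa$. Here $E_i(x,y)$ says that $x$ and $y$ lie in the same $K_s$ and agree below $i$.

Call a set *closed* if it contains $s$ whenever it meets $K_s$. A partial isomorphism of one $K_s$ extends to an automorphism of $K_s$: exchange the two successors of a node of the binary tree wherever the map requires it. Hence every partial isomorphism between closed sets extends to an automorphism of $\mathbf M$. The closure of a set is algebraic over it, so $\mathbf M$ is homogeneous.

Counting types shows that $\mathbf M$ is $\xi$-stable exactly when $\xi\ge2^\kappa$. Each element of $K_s$ forms a class over $s$. So an $\epsilon$-saturated model contains $K_s$ whenever it contains $s$, and there is just one such model in each power $>2^\kappa$. By Theorem 0.2 (ii), $\mathbf M$ is classifiable.

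Given a graph on a subset of $P$ of power $\xi$, form a submodel on its vertices. Take all of $K_s$ if $s$ is an edge, and only the eventually zero functions otherwise. Since $\kappa$ is regular, this model is $F^{\mathbf M}_\kappa$-saturated. The set $s$ is an edge iff every decreasing sequence of $E_i$-classes, $i<\kappa$, in $K_s$ has a common point in the model. So non-isomorphic graphs give non-isomorphic models. ∎
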